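\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\grk}{grk}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\K}{\mathbb{K}}
\newcommand*{\ch}{\mathrm{ch}}
\newcommand*{\BS}{\mathrm{BS}}
\newcommand*{\Fun}{\mathcal{F}}
\newcommand*{\Cat}[2]{{}_{#1}\mathcal{C}_{#2}}
\newcommand*{\Sb}[2]{{}_{#1}\mathcal{S}_{#2}}
\newcommand*{\He}[2]{{}_{#1}\mathcal{H}_{#2}}
\newcommand*{\Ch}[2]{{}_{#1}\mathrm{ch}_{#2}}
\newcommand*{\Bb}[2]{{}_{#1}B_{#2}}
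\newcommand*{\Qq}[3]{{}^{#1}Q^{#2}_{#3}}
\newcommand*{\Hh}[3]{{}^{#1}H^{#2}_{#3}}
\newcommand*{\uH}{\underline{H}}
\newcommand*{\us}{\underline{s}}
\newcommand*{\ut}{\underline{t}}

\title[Categorification by singular Soergel bimodules]{A short proof of the categorification theorem for singular Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Abe proved a categorification theorem for singular Soergel bimodules attached to realizations that need not be reflection faithful.
We give a short proof, based on the observation that the pull-back to the regular category preserves indecomposability for degree reasons.
\end{abstract}
\maketitle

\section{Introduction}
Soergel~\cite{Soe} categorified the Hecke algebra of a Coxeter system by bimodules over a polynomial ring.
Williamson~\cite{Wil} developed the singular version, in which the polynomial ring is replaced by its rings of invariants under finite parabolic subgroups.
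Both theories start from a reflection faithful representation, and this excludes the natural representations of affine Weyl groups in positive characteristic.
Abe removed the restriction by equipping each bimodule with a decomposition of its localization.
He treated the regular case in \cite{AbeReg,AbeHom}, the case which is singular on one side in \cite{AbeOne}, and the general case in \cite{Abe}.
The purpose of this paper is to simplify the passage from the regular case to the general one.

Let $(W,S)$ be a Coxeter system with Hecke algebra $\mathcal{H}$.
A pair of subsets $I,J\subset S$ generating finite subgroups $W_I,W_J$ determines a $\Z[v,v^{-1}]$-module $\He{I}{J}$, with a standard basis $\Hh{I}{J}{x}$ indexed by $x\in W_I\backslash W/W_J$.
There are products $*_J\colon \He{I}{J}\times\He{J}{L}\to\He{I}{L}$.
These are the data to be categorified.

\subsection{The categorification theorem}
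Fix a realization $V$ over a complete local noetherian domain $\K$, as in \S\ref{ss:notation}.
Let $R$ be its symmetric algebra and $\mathcal{S}$ the regular category of \cite{AbeReg}.
Suppose that $I,J,L\subset S$ satisfy Assumption~\ref{as:main}: each generates a finite group which acts faithfully on $V$, and whose torsion primes are invertible in $\K$.
Restriction from $R$ to the invariant rings $R^I$ and $R^J$ defines a functor $\pi_*$ on $\mathcal{S}$.
The category $\Sb{I}{J}$ consists of the direct summands of the objects $\pi_*X$.
The tensor product over $R^J$ gives a convolution $\otimes_J\colon\Sb{I}{J}\times\Sb{J}{L}\to\Sb{I}{L}$.
We write $[\Sb{I}{J}]$ for the split Grothendieck group, on which $v$ acts by the grading shift $(1)$.

\begin{thm}[{\cite[Theorem~1.1]{Abe}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item There are $\Z[v,v^{-1}]$-linear isomorphisms $\Ch{I}{J}\colon[\Sb{I}{J}]\to\He{I}{J}$ such that
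\[
\Ch{I}{L}(M\otimes_J N)=\Ch{I}{J}(M)*_J\Ch{J}{L}(N)\qquad(M\in\Sb{I}{J},\ N\in\Sb{J}{L}).
\]
\item For every $x\in W_I\backslash W/W_J$ there is, up to isomorphism, exactly one indecomposable object $\Bb{I}{J}(x)\in\Sb{I}{J}$ whose character lies in $\Hh{I}{J}{x}+\sum_{y<x}\Z[v,v^{-1}]\,\Hh{I}{J}{y}$.
\item Every indecomposable object of $\Sb{I}{J}$ is isomorphic to some $\Bb{I}{J}(x)(n)$ with $n\in\Z$.
\end{enumerate}
\end{thm}

One point in the definitions needs care.
The localization of an object is a sum of modules over certain algebras $\Qq{I}{J}{x}$, and we require morphisms to be linear over these algebras.
This linearity is also used in \cite{Abe}, where it is asserted to be automatic.
For non-faithful $V$ it need not be, and without it the theorem is false.
An example is given in \S\ref{ss:morphisms}.

\subsection{The proof and earlier work}
Consider the pull-back $\pi^*M=R\otimes_{R^I}M\otimes_{R^J}R$.
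Its graded endomorphism algebra is obtained from that of $M$ by extending scalars from $R^I\otimes R^J$ to $R\otimes R$.
The new scalars have positive degree, so in degree zero they contribute only a nilpotent ideal.
Hence $\pi^*$ preserves indecomposability.
We define the character of $M$ to be that of $\pi^*M$, up to a power of $v$, and the theorem then follows from the regular case by comparing leading terms in $\mathcal{H}$.

The functors $\pi_*$ and $\pi^*$, and the plan of reducing to $\mathcal{S}$, are taken from \cite{Abe}.
That the pull-back of an indecomposable object is indecomposable is also known \cite{Wil}, \cite[\S2.8]{Abe}, but there it is a consequence of the classification.
In \cite{Abe} the classification rests on filtrations by support, the freeness of their subquotients and a lifting property for morphisms, and the characters are normalized by means of duality.
Proving indecomposability first makes all of these unnecessary.
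The degree argument is of a familiar type: it also shows that an indecomposable parity sheaf stays indecomposable when its equivariance is forgotten \cite[\S2]{MR}.

We also need to know that $R$ is free over $R^I$ and that $R\otimes_{R^I}R\in\mathcal{S}$.
The first fact goes back to Demazure~\cite{Dem}; see also \cite{EKLP}.
The second is proved in \cite[\S2.3]{AbeOne} under a GKM condition and in \cite{Abe} in the present generality, in both cases by Schubert calculus in $R\otimes_{R^I}R$.
We derive both from the single identity \eqref{eq:dual}, which comes from the nilpotence of the Demazure operators.
This is in the spirit of the description of the nil-Hecke algebra as a matrix algebra over $R^I$ (compare \cite{Gin}).

Apart from standard facts on Coxeter groups, Hecke algebras and Galois descent, the only input is the regular theory, which is recalled in Theorem~\ref{thm:regular} and is equally an input of \cite{Abe}.
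No result of \cite{Abe} or \cite{AbeOne} is used.
We do not discuss the comparison with parity sheaves given in \cite[\S3]{Abe}.

\section{Singular Soergel bimodules}
\subsection{Notation and the regular case}\label{ss:notation}
The realization consists of a free $\K$-module $V$ of finite rank with a $W$-action and, for $s\in S$, a nonzero $\alpha_s\in V$ and a surjective linear map $\alpha_s^\vee\colon V\to\K$.
They satisfy $\langle\alpha_s^\vee,\alpha_s\rangle=2$ and $s(u)=u-\langle\alpha_s^\vee,u\rangle\alpha_s$ for $u\in V$.
As in \cite{Abe}, we impose the condition on two-colored quantum binomial coefficients in \cite[Assumption~1.1]{AbeHom}.
It enters only through Theorem~\ref{thm:regular}.

Grade $R$ by $\deg V=2$, and let $Q$ be obtained from $R$ by inverting all the roots $w(\alpha_s)$.
The $W_I$-invariants of these rings are denoted by $R^I$ and $Q^I$.
The shift is $M(n)^i=M^{i+n}$.
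For $P=\sum_n m_nv^n$ with $m_n\in\Z_{\ge0}$ we put $P\cdot M=\bigoplus_nM(n)^{\oplus m_n}$.
A module isomorphic to $P\cdot A$ over a graded ring $A$ is called graded free, with graded rank $\grk=P$.
We write $\Hom^\bullet(M,N)=\bigoplus_n\Hom(M,N(n))$.

The algebra $\mathcal{H}$ has the usual basis $\{H_w\}_{w\in W}$, normalized by $(H_s-v^{-1})(H_s+v)=0$.
The following facts can be found in \cite[\S2]{Wil}.
If $W_I$ is finite with longest element $w_I$, put
\[
\uH_I=\sum_{w\in W_I}v^{\ell(w_I)-\ell(w)}H_w,\qquad c_I=\sum_{w\in W_I}v^{\ell(w_I)-2\ell(w)}.
\]
Then $\uH_I^2=c_I\uH_I$.
A double coset $x\in W_I\backslash W/W_J$ has a least element $x_-$ and a greatest element $x_+$ in the Bruhat order.
Double cosets are ordered by their least elements, and $y_+\le x_+$ implies $y\le x$.
The module $\He{I}{J}=\uH_I\mathcal{H}\cap\mathcal{H}\uH_J$ has the basis
\begin{equation}\label{eq:basis}
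\Hh{I}{J}{x}=\sum_{a\in x}v^{\ell(x_+)-\ell(a)}H_a\qquad(x\in W_I\backslash W/W_J),
\end{equation}
and the product is $h*_Jh'=c_J^{-1}hh'$.

An object of $\mathcal{C}$ is a graded $R$-bimodule $X$ whose left and right localizations both coincide with $X_Q=Q\otimes_RX\otimes_RQ$, together with a finite decomposition $X_Q=\bigoplus_{w\in W}X_Q^w$ into graded $Q$-bimodules such that $mf=w(f)m$ for $m\in X_Q^w$ and $f\in Q$.
Morphisms are bimodule maps of degree zero which respect the decompositions.
The product $X\otimes Y$ is $X\otimes_RY$, with $w$-component $\bigoplus_{ab=w}X_Q^a\otimes_QY_Q^b$.
The support of $X$ is the set of $w$ with $X_Q^w\ne0$, and $X^w$ denotes the image of $X$ in $X_Q^w$.

The bimodule $R\otimes_{R^s}R$ is an object with support $\{1,s\}$.
So a word $\us=(s_1,\dots,s_l)$ in $S$ gives an object
\[
\BS(\us)=R\otimes_{R^{s_1}}R\otimes_{R^{s_2}}\cdots\otimes_{R^{s_l}}R.
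\]
The full subcategory $\mathcal{S}\subset\mathcal{C}$ is generated by these objects under shifts, finite direct sums and direct summands.
If $\delta_s\in V$ satisfies $\langle\alpha_s^\vee,\delta_s\rangle=1$, then $R=R^s\oplus R^s\delta_s$ \cite[Claim~3.11]{EW}.
Hence the elements $1\otimes\delta_{s_1}^{\epsilon_1}\otimes\cdots\otimes\delta_{s_l}^{\epsilon_l}$ with $\epsilon_i\in\{0,1\}$ are a basis of $\BS(\us)$ as a left $R$-module.

\begin{thm}[Abe]\label{thm:regular}
\leavevmode
\begin{enumerate}
\item Let $s\ne t$ be elements of $S$ such that $st$ has finite order $m$, and let $\us=(s,t,\dots)$ and $\ut=(t,s,\dots)$ be the alternating words of length $m$.
Some morphism $\BS(\us)\to\BS(\ut)$ sends $1\otimes\cdots\otimes1$ to $1\otimes\cdots\otimes1$.
\item For $X\in\mathcal{S}$ each $X^w$ is graded free over $R$, and $\ch(X)=\sum_wv^{-\ell(w)}\grk(X^w)H_w$ defines an isomorphism of $\Z[v,v^{-1}]$-algebras $[\mathcal{S}]\to\mathcal{H}$.
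\item The indecomposable objects of $\mathcal{S}$ are the shifts of objects $B(w)$, $w\in W$, which satisfy $\ch(B(w))\in H_w+\sum_{a<w}\Z[v,v^{-1}]H_a$.
\end{enumerate}
\end{thm}

Part (1) is the main theorem of \cite{AbeHom}, and given (1), the other parts are proved in \cite[\S4]{AbeReg}.
The latter paper localizes at all nonzero elements of $R$.
This changes neither $\mathcal{S}$ nor $X^w$, because $\BS(\us)$ is free over $R$ and already decomposes over $Q$.

\subsection{Demazure operators}
Let $\partial_s(f)=(f-s(f))/\alpha_s$ and $\partial_{\us}=\partial_{s_1}\cdots\partial_{s_l}$.
We regard $R$ as a subring of $\End_\K(R)$ by multiplication.
Since $\partial_s$ is $R^s$-linear, there is a map of $R$-bimodules
\[
\Theta_{\us}\colon\BS(\us)\to\End_\K(R),\qquad f_0\otimes\cdots\otimes f_l\mapsto f_0\circ\partial_{s_1}\circ f_1\circ\cdots\circ\partial_{s_l}\circ f_l.
\]

\begin{lem}\label{lem:nil}
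If the word $\us$ is not reduced, then $\partial_{\us}=0$.
\end{lem}
\begin{proof}
First let $\us,\ut$ be as in Theorem~\ref{thm:regular}(1), and let $\varphi$ be the morphism given there.
The basis of $\BS(\us)$ has one element of degree $2m$, and the others have smaller degree.
So a left $R$-linear map $\BS(\us)\to R$ of degree $-2m$ is determined by its value on that element, which lies in $\K$.
For the map $\tau_{\us}(b)=\Theta_{\us}(b)(1)$ this value is $1$.
Therefore $\tau_{\ut}\circ\varphi=c\,\tau_{\us}$ with $c\in\K$.
Evaluating at $1\otimes\cdots\otimes1\otimes f$ gives $\partial_{\ut}=c\,\partial_{\us}$.

The same holds with $s$ and $t$ exchanged, so for an arbitrary word the vanishing of $\partial_{\us}$ is unaffected by braid moves.
By Tits' theorem \cite[Theorem~3.3.1]{BB}, braid moves turn a non-reduced word into one with two equal adjacent letters.
Since $\partial_s^2=0$, the lemma follows.
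\end{proof}

From now on $I,J,L$ denote subsets of $S$ which satisfy the following condition.
It is the one imposed in \cite[\S2.3]{Abe}.

\begin{assump}\label{as:main}
The group $W_I$ is finite and acts faithfully on $V$.
Moreover, for a fixed reduced word $\us_I$ for $w_I$, the operator $\partial_I=\partial_{\us_I}$ sends some $p\in R$ of degree $2\ell(w_I)$ to an element of $\K^\times$.
\end{assump}

\begin{lem}\label{lem:dual}
We have $\partial_I(R)\subset R^I$, and there are finitely many homogeneous $e_i,e_i'\in R$ with
\begin{equation}\label{eq:dual}
f=\sum_ie_i\,\partial_I(e_i'f)\qquad\text{for all }f\in R.
\end{equation}
\end{lem}
\begin{proof}
In $\End_\K(R)$, let $\mathfrak{n}$ be the $\K$-span of the nonempty products of the $\partial_s$ with $s\in I$, and let $\mathfrak{a}$ be the span of the operators $f\circ\partial_I\circ g$ with $f,g\in R$.
Lemma~\ref{lem:nil} gives $\mathfrak{n}^{\ell(w_I)+1}=0$.
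In particular $\partial_s\partial_I=\partial_I\partial_s=0$ for $s\in I$, and hence $\partial_I(R)\subset R^I$.
The Leibniz rule has the two forms
\[
\partial_s\circ f=\partial_s(f)+s(f)\circ\partial_s,\qquad f\circ\partial_s=\partial_s(f)+\partial_s\circ s(f).
\]
The first gives $\partial_I\circ p\in\partial_I(p)+R\mathfrak{n}$, so $1\in\mathfrak{a}+R\mathfrak{n}$.
The second gives $\partial_I\circ f\circ\partial_s=\partial_I\circ\partial_s(f)$, so $\mathfrak{a}\mathfrak{n}\subset\mathfrak{a}$.
Together they imply $R\mathfrak{n}^k\subset\mathfrak{a}+R\mathfrak{n}^{k+1}$ for all $k\ge1$.
As $\mathfrak{n}$ is nilpotent, $1\in\mathfrak{a}$.
The degree zero part of this relation is \eqref{eq:dual}.
\end{proof}

Every root divides the product of its $W_I$-translates.
Thus $Q$ and $Q^I$ are obtained from $R$ and $R^I$ by inverting the invariant products of roots, and $Q=R\otimes_{R^I}Q^I$.

\begin{prop}\label{prop:galois}
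\leavevmode
\begin{enumerate}
\item The $R^I$-module $R$ is graded free. We denote its graded rank by $P_I$.
\item The map $Q\otimes_{Q^I}Q\to\prod_{w\in W_I}Q$, $f\otimes g\mapsto(fw(g))_w$, is bijective.
The functors $Q\otimes_{Q^I}(-)$ and $(-)^{W_I}$ are inverse equivalences between $Q^I$-modules and $Q$-modules with a semilinear action of $W_I$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:dual}, $R$ is a direct summand of a graded free $R^I$-module.
Since the degree zero part $\K$ of $R^I$ is local, the graded Nakayama lemma gives (1).

Expand $\partial_I=\sum_{w\in W_I}q_ww$ with $q_w\in Q$.
The maps $w\colon R\to Q$ are distinct, hence linearly independent over $Q$ by Dedekind's lemma.
So $w\circ\partial_I=\partial_I$ gives $q_w=w(q_1)$, and comparing coefficients in \eqref{eq:dual} gives
\[
\sum_ie_i\,w(q_1e_i')=\delta_{w,1}\qquad(w\in W_I).
\]
The existence of such elements is one of the definitions of a Galois extension of rings $Q^I\subset Q$, and (2) is Galois descent for it \cite[Theorem~1.3]{CHR}, \cite[Chapter~II, \S5]{KO}.
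\end{proof}

Put $A_I=R\otimes_{R^I}R$.
Its localization is $Q\otimes_{Q^I}Q$, so Proposition~\ref{prop:galois}(2) makes it an object of $\mathcal{C}$ with support $W_I$.

\begin{prop}\label{prop:A}
We have $A_I\in\mathcal{S}$, $\ch(A_I)=v^{-\ell(w_I)}\uH_I$ and $P_I=v^{-\ell(w_I)}c_I$.
\end{prop}
\begin{proof}
Suppose that $X,Y\in\mathcal{C}$ are supported in $W_I$ and that $Y$ is free as a left $R$-module.
Then any bimodule map $X\to Y$ of degree zero is a morphism.
Indeed, the $w'$-component of the image of $X_Q^w$ is killed by $w(f)-w'(f)$ for all $f\in R$, so by faithfulness it vanishes if $w'\ne w$.
Thus we may ignore the decompositions in this proof.

Define $\iota\colon A_I\to\BS(\us_I)$ by $\iota(f\otimes g)=f\otimes1\otimes\cdots\otimes1\otimes g$, and consider
\[
A_I\xrightarrow{\ \iota\ }\BS(\us_I)\xrightarrow{\ \Theta_{\us_I}\ }\End_{R^I}(R),\qquad f\otimes g\longmapsto f\circ\partial_I\circ g.
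\]
By \eqref{eq:dual}, any $\phi\in\End_{R^I}(R)$ is the image of $\sum_i\phi(e_i)\otimes e_i'$.
The composite is therefore a surjection between free left $R$-modules of the same finite rank, hence bijective.
So $\iota$ splits and $A_I\in\mathcal{S}$.

For $w\in W_I$ the module $A_I^w$ is the image of $f\otimes g\mapsto fw(g)$, which is $R$.
This gives the character.
Finally $A_I\otimes A_I=R\otimes_{R^I}R\otimes_{R^I}R\simeq P_I\cdot A_I$.
Taking characters and using $\uH_I^2=c_I\uH_I$, we obtain the formula for $P_I$.
\end{proof}

\subsection{The category and the convolution}
We recall the definitions of \cite[\S\S2.2, 2.4]{Abe}, in the language of functions.
For a set $\Omega$, let $\Fun(\Omega)$ be the algebra of all maps $\Omega\to Q$.
If $\Omega\subset W$, define $\lambda,\rho\colon Q\to\Fun(\Omega)$ by $\lambda(f)(a)=f$ and $\rho(f)(a)=a(f)$.
For $x\in W_I\backslash W/W_J$ put
\[
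\Qq{I}{J}{x}=\{z\in\Fun(x)\mid z(w_1aw_2)=w_1(z(a))\text{ for }w_1\in W_I,\ a\in x,\ w_2\in W_J\}.
\]
This is a graded algebra, over $Q^I$ through $\lambda$ and over $Q^J$ through $\rho$.

\begin{lem}\label{lem:functions}
Let $x\in W_I\backslash W/W_J$ and $y\in W_J\backslash W/W_L$.
\begin{enumerate}
\item The map $f\otimes z\otimes g\mapsto\lambda(f)z\rho(g)$ is an isomorphism $Q\otimes_{Q^I}\Qq{I}{J}{x}\otimes_{Q^J}Q\to\Fun(x)$.
\item Send $z\otimes z'$ to the function $(a,b)\mapsto z(a)\,a(z'(b))$.
This identifies $\Qq{I}{J}{x}\otimes_{Q^J}\Qq{J}{L}{y}$ with the algebra of those $h\in\Fun(x\times y)$ which are fixed by the action
\[
((w_1,w_2,w_3)h)(a,b)=w_1\bigl(h(w_1^{-1}aw_2,\,w_2^{-1}bw_3)\bigr)
\]
of $W_I\times W_J\times W_L$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W_I\times W_J$ act on $\Fun(x)$ by $((w_1,w_2)z)(a)=w_1(z(w_1^{-1}aw_2))$.
The invariants are $\Qq{I}{J}{x}$.
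The group $W_I$ acts semilinearly for $\lambda$ and linearly for $\rho$, and for $W_J$ it is the other way round.
So (1) follows by applying Proposition~\ref{prop:galois}(2) twice.

The formula in (2) defines an isomorphism $\Fun(x)\otimes_Q\Fun(y)\to\Fun(x\times y)$, where $Q$ acts on the two factors through $\rho$ and $\lambda$ respectively.
With (1) this becomes
\begin{equation}\label{eq:five}
Q\otimes_{Q^I}\Qq{I}{J}{x}\otimes_{Q^J}Q\otimes_{Q^J}\Qq{J}{L}{y}\otimes_{Q^L}Q\simeq\Fun(x\times y),
\end{equation}
where $f_1\otimes z\otimes f_2\otimes z'\otimes f_3$ corresponds to $(a,b)\mapsto f_1\,z(a)\,a(f_2z'(b))\,ab(f_3)$.
The action in (2) corresponds to the action of $w_i$ on $f_i$.
Taking invariants by Proposition~\ref{prop:galois}(2), one group at a time, we get (2).
\end{proof}

\begin{defn}\label{def:C}
An object of $\Cat{I}{J}$ is a graded $(R^I,R^J)$-bimodule $M$ for which $Q^I\otimes_{R^I}M$ and $M\otimes_{R^J}Q^J$ both map bijectively to $M_Q=Q^I\otimes_{R^I}M\otimes_{R^J}Q^J$.
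It is equipped with a finite decomposition $M_Q=\bigoplus_xM_Q^x$, where $x\in W_I\backslash W/W_J$ and $M_Q^x$ is a graded $\Qq{I}{J}{x}$-module whose structure extends the actions of $Q^I$ and $Q^J$.
A morphism $M\to N$ is a bimodule map of degree zero which induces a $\Qq{I}{J}{x}$-linear map $M_Q^x\to N_Q^x$ for each $x$.
\end{defn}

It is convenient to put $\Qq{I}{J}{}=\prod_x\Qq{I}{J}{x}\subset\Fun(W)$.
This algebra acts on $M_Q$ through finitely many factors, and the action determines the decomposition.
A bimodule map of degree zero is a morphism exactly when its localization commutes with $\Qq{I}{J}{}$.
We have $\Cat{\emptyset}{\emptyset}=\mathcal{C}$, where $z\in\Fun(W)$ acts on $X_Q^w$ as left multiplication by $z(w)$.

For $M\in\Cat{I}{J}$ and $N\in\Cat{J}{L}$, the convolution $M\otimes_JN\in\Cat{I}{L}$ is the bimodule $M\otimes_{R^J}N$.
Its localization, on either side, is $\bigoplus_{x,y}M_Q^x\otimes_{Q^J}N_Q^y$.
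An element $z\in\Qq{I}{L}{}$ acts on the $(x,y)$-summand through the function
\begin{equation}\label{eq:mu}
(a,b)\mapsto z(ab),
\end{equation}
which belongs to $\Qq{I}{J}{x}\otimes_{Q^J}\Qq{J}{L}{y}$ by Lemma~\ref{lem:functions}(2).
The characteristic functions of the double cosets give the idempotents by which the convolution is defined in \cite[\S2.4]{Abe}.
For $I=J=L=\emptyset$ we recover the product of $\mathcal{C}$.

\subsection{Push-forward and pull-back}
The functor $\pi_*\colon\mathcal{C}\to\Cat{I}{J}$ restricts the bimodule structure to $(R^I,R^J)$ and restricts the action of $\Fun(W)$ to $\Qq{I}{J}{}$.
The functor $\pi^*\colon\Cat{I}{J}\to\mathcal{C}$ is given by $\pi^*M=R\otimes_{R^I}M\otimes_{R^J}R$.
Here
\[
(\pi^*M)_Q=\bigoplus_xQ\otimes_{Q^I}M_Q^x\otimes_{Q^J}Q,
\]
and the $x$-summand is an $\Fun(x)$-module by Lemma~\ref{lem:functions}(1), which gives the decomposition indexed by $W$.
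In particular $\Qq{I}{J}{}$ acts through the middle factor.
We omit $I$ and $J$ from the notation for both functors.

Put $T=R\otimes_\K R$ and $T_0=R^I\otimes_\K R^J$, so that $\pi^*M=T\otimes_{T_0}M$.

\begin{prop}\label{prop:formulas}
Let $X\in\mathcal{C}$, $M,M'\in\Cat{I}{J}$ and $N\in\Cat{J}{L}$.
\begin{enumerate}
\item $\pi_*\pi^*M\simeq P_IP_J\cdot M$.
\item $\pi^*\pi_*X\simeq A_I\otimes X\otimes A_J$.
\item $\pi^*M\otimes\pi^*N\simeq P_J\cdot\pi^*(M\otimes_JN)$.
\item The natural map $T\otimes_{T_0}\Hom^\bullet(M,M')\to\Hom^\bullet(\pi^*M,\pi^*M')$ is bijective.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:functions}(1), $\Fun(x)$ is generated by $\lambda(Q)$, $\rho(Q)$ and $\Qq{I}{J}{x}$.
So a bimodule map of degree zero between objects of $\mathcal{C}$ is a morphism if and only if its localization commutes with $\Qq{I}{J}{}$.
The same is true with $\Qq{I}{L}{}$.

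(1) Choose a homogeneous basis $\{b_i\}$ of $T$ over $T_0$.
Then $\pi^*M=\bigoplus_ib_i\otimes M$, and $\Qq{I}{J}{}$ acts on each $b_i\otimes M_Q$ as it does on $M_Q$.

(2) Both sides are the bimodule $R\otimes_{R^I}X\otimes_{R^J}R$.
On the left, $z\in\Qq{I}{J}{}$ acts through the factor $X$.
On the right, it acts on $(A_I)_Q^{w_1}\otimes_QX_Q^a\otimes_Q(A_J)_Q^{w_2}$ as left multiplication by $z(w_1aw_2)=w_1(z(a))$.
Moving this scalar across the first factor turns it into $z(a)$ acting on $X_Q^a$.
Hence the two actions agree.

(3) The left side is $R\otimes_{R^I}M\otimes_{R^J}R\otimes_{R^J}N\otimes_{R^L}R$, and a homogeneous basis of the middle $R$ over $R^J$ gives an isomorphism of bimodules with the right side.
The $(x,y)$-summand of the localization is a module over the algebra \eqref{eq:five}, and $z\in\Qq{I}{L}{}$ acts on it through the function \eqref{eq:mu}.
This function lies in $\Qq{I}{J}{x}\otimes_{Q^J}\Qq{J}{L}{y}$.
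So it acts only on the factors $M$ and $N$, and does so as in $M\otimes_JN$.

(4) A homogeneous $T$-linear map $\varphi\colon\pi^*M\to\pi^*M'$ can be written uniquely as $\sum_ib_i\otimes\varphi_i$, with homogeneous $T_0$-linear maps $\varphi_i\colon M\to M'$.
By the proof of (1), $\varphi$ commutes with $\Qq{I}{J}{}$ if and only if every $\varphi_i$ does.
\end{proof}

\subsection{Indecomposable objects}
\begin{defn}
The full subcategory $\Sb{I}{J}\subset\Cat{I}{J}$ consists of the objects isomorphic to a direct summand of $\pi_*X$ for some $X\in\mathcal{S}$.
\end{defn}

Propositions~\ref{prop:A} and \ref{prop:formulas}(2) show that $\pi^*$ maps $\Sb{I}{J}$ to $\mathcal{S}$.
By Proposition~\ref{prop:formulas}(1) and (3), a shift of $M\otimes_JN$ is a direct summand of $\pi_*(\pi^*M\otimes\pi^*N)$.
Hence the convolution maps $\Sb{I}{J}\times\Sb{J}{L}$ to $\Sb{I}{L}$.

Any $M\in\Sb{I}{J}$ is finitely generated over $R^I$.
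So the graded pieces of $\End^\bullet(M)$ are finitely generated over $\K$, and they vanish in sufficiently negative degrees.
The image of an idempotent endomorphism is again an object of $\Sb{I}{J}$.
Since $\K$ is complete, local and noetherian, indecomposable objects therefore have local endomorphism rings and the Krull--Schmidt theorem holds \cite[\S21]{Lam}.
It follows that $[\Sb{I}{J}]$ is free over $\Z[v,v^{-1}]$, with a basis given by the indecomposable objects up to shift.

The next proposition is the main step.

\begin{prop}\label{prop:key}
Let $M,M'\in\Sb{I}{J}$.
If $M$ is indecomposable, then so is $\pi^*M$.
If $\pi^*M\simeq\pi^*M'$, then $M\simeq M'$.
\end{prop}
\begin{proof}
Let $M$ be indecomposable and put $E=\End^\bullet(\pi^*M)$, which is nonzero by Proposition~\ref{prop:formulas}(1).
Write $T=\K\oplus T_+$, where $T_+$ is the part of positive degree.
As $T$ acts centrally, $\mathfrak{b}=T_+E$ is a graded two-sided ideal of $E$.
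The grading of $E$ is bounded below, so $\mathfrak{b}^k=T_+^kE$ has no nonzero element of degree zero when $k$ is large.
Thus $\mathfrak{b}\cap\End(\pi^*M)$ is a nilpotent ideal of $\End(\pi^*M)$.
By Proposition~\ref{prop:formulas}(4), the local ring $\End(M)$ surjects onto the quotient by this ideal.
Hence $\End(\pi^*M)$ is local and $\pi^*M$ is indecomposable.

If $\pi^*M\simeq\pi^*M'$, then $P_IP_J[M]=P_IP_J[M']$ by Proposition~\ref{prop:formulas}(1).
Since $[\Sb{I}{J}]$ is free, $[M]=[M']$, and so $M\simeq M'$ by the Krull--Schmidt theorem.
\end{proof}

\subsection{Characters}
\begin{defn}
For $M\in\Sb{I}{J}$ we put $\Ch{I}{J}(M)=v^{\ell(w_I)}\ch(\pi^*M)$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:A} and \ref{prop:formulas}(2) give
\begin{equation}\label{eq:push}
\Ch{I}{J}(\pi_*X)=v^{-\ell(w_J)}\uH_I\,\ch(X)\,\uH_J\qquad(X\in\mathcal{S}).
\end{equation}
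Taking $X=\pi^*M$, we find $P_IP_J\,\Ch{I}{J}(M)\in\He{I}{J}$.
By \eqref{eq:basis}, an element $\sum_ah_aH_a$ lies in $\He{I}{J}$ if and only if $v^{\ell(a)}h_a$ is constant on each double coset.
So we may cancel $P_IP_J$, and $\Ch{I}{J}$ takes values in $\He{I}{J}$.

Let $M$ be indecomposable.
By Proposition~\ref{prop:key} we have $\pi^*M\simeq B(w)(n)$ for some $w$ and $n$.
Hence $\ch(B(w))=\sum_yh_y\,\Hh{I}{J}{y}$, where $h_y$ is the coefficient of $H_{y_+}$.
By Theorem~\ref{thm:regular}(3), $h_y\ne0$ implies $y_+\le w$.
If $x$ is the double coset of $w$, then $h_x\ne0$ because $H_w$ occurs.
Thus $w=x_+$ and
\begin{equation}\label{eq:triangular}
\ch(B(x_+))\in\Hh{I}{J}{x}+\sum_{y<x}\Z[v,v^{-1}]\,\Hh{I}{J}{y}.
\end{equation}

Every double coset $x$ arises in this way.
Indeed, the image of $\Ch{I}{J}$ is spanned by the elements $\ch(B(y_+))$ for those $y$ which do arise.
By \eqref{eq:push} and the surjectivity of $\ch$, this image contains $\uH_I\,\Hh{I}{J}{x}\,\uH_J=c_Ic_J\,\Hh{I}{J}{x}$.
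But $\Hh{I}{J}{x}\in H_{x_+}+\sum_{a<x_+}\Z[v,v^{-1}]H_a$, so $\ch(B(x_+))$ occurs when $\Hh{I}{J}{x}$ is expanded in the basis $\{\ch(B(w))\}_{w\in W}$ of $\mathcal{H}$.

Consequently, for each $x$ there is an indecomposable object $\Bb{I}{J}(x)$ with
\[
\pi^*\,\Bb{I}{J}(x)\simeq B(x_+)(-\ell(w_I)).
\]
By the second assertion of Proposition~\ref{prop:key}, every indecomposable object is isomorphic to a shift of one of these.
This is (3).
The character of $\Bb{I}{J}(x)$ is the element \eqref{eq:triangular}.
The character of $\Bb{I}{J}(y)(n)$ has leading term $v^n\,\Hh{I}{J}{y}$, which determines $y$ and $n$.
This proves (2).
Since only finitely many double cosets lie below a given one, \eqref{eq:triangular} also shows that $\Ch{I}{J}$ maps a basis to a basis.
Finally, Propositions~\ref{prop:formulas}(3) and \ref{prop:A} give
\begin{align*}
\Ch{I}{J}(M)\,\Ch{J}{L}(N)
&=v^{\ell(w_I)+\ell(w_J)}\ch(\pi^*M\otimes\pi^*N)\\
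&=v^{\ell(w_J)}P_J\,\Ch{I}{L}(M\otimes_JN)=c_J\,\Ch{I}{L}(M\otimes_JN),
\end{align*}
which completes the proof of (1).
\end{proof}

\begin{rem}
By Proposition~\ref{prop:formulas}(1), a linear map $[\Sb{I}{J}]\to\mathcal{H}$ is determined by its values on the classes $[\pi_*X]$.
The character defined in \cite[\S2.7]{Abe} by filtrations also satisfies \eqref{eq:push}, so it coincides with ours.
\end{rem}

\subsection{On the definition of morphisms}\label{ss:morphisms}
The wording of \cite[Definition~2.2]{Abe} only asks a morphism to send $M_Q^x$ into $N_Q^x$.
It is then asserted in \cite[Lemma~2.3]{Abe} that this map is $\Qq{I}{J}{x}$-linear if $N_Q$ is torsion-free, and linearity is used to make the convolution a functor.
Whenever that assertion holds, the resulting category $\Sb{I}{J}$ is the same as ours, because summands of $\pi_*X$ are torsion-free.
This is the case if $V$ is faithful.
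However, the proof of the assertion identifies $W_I\cap x_-W_Jx_-^{-1}$ with the intersection of the images of the two groups in the automorphism group of $Q$, and in general the latter is larger.
The following example shows that linearity has to be part of the definition.

Let $W=\langle s,t\rangle$ be the infinite dihedral group, $\K=\mathbb{Q}$ and $V=\K\alpha$, with $\alpha_s=\alpha_t=\alpha$.
The subsets $I=\{s\}$ and $J=\{t\}$ satisfy Assumption~\ref{as:main}, and $R^I=R^J=\K[\alpha^2]$.
Denote this ring by $C$.
For $x=W_IW_J$, evaluation at $1$ identifies $\Qq{I}{J}{x}$ with $Q=\K[\alpha,\alpha^{-1}]$.
For odd $k$, the bimodule $M_k=C\oplus\alpha^kC\subset Q$ is an object of $\Cat{I}{J}$ with $(M_k)_Q=(M_k)_Q^x=Q$, and $M_1=\pi_*R$.

Suppose that linearity were not required.
Then all bimodule maps of degree zero between objects supported on $x$ would be morphisms.
From $M_k\simeq C\oplus C(-2k)$ we would get
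\[
M_3\oplus M_1(-2)\simeq M_1\oplus M_1(-4),
\]
so $M_3$ would belong to $\Sb{I}{J}$.
Both $M_1$ and $M_3$ would be indecomposable, since the localization of a nonzero summand is a $Q$-module and hence has rank at least two over $Q^I$.
They are not shifts of each other, yet $[M_3]=(1-v^{-2}+v^{-4})[M_1]$.
This is incompatible with Theorem~\ref{thm:main} for any choice of character map.

\end{document}
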